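\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Chimera states in weakly heterogeneous networks:\\ when the shape of the distribution matters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two coupled populations of phase oscillators support chimera states, in which one population is locked and the other drifts. Numerical work suggests that a stable chimera survives a small spread of natural frequencies, whatever their distribution. We prove that this is true in only part of the parameter region where the chimera is stable, and we identify that part through an explicit function $\Gamma$ of the parameters. If $\Gamma<0$, weak heterogeneity of any smooth shape leaves the chimera nonlinearly stable in the continuum limit. If $\Gamma>0$, the same holds if and only if the Cauchy transform of the frequency density of the drifting population has no zero on the real frequency axis. Otherwise arbitrarily weak heterogeneity destabilises the chimera, at a rate which we find to leading order. Both signs occur, and $\Gamma>0$ along the whole Hopf curve of the homogeneous network.
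\end{abstract}

{\bf Chimera states were discovered in networks of identical oscillators~\cite{kb,as}, so their relevance to experiments depends on their tolerance of disorder. For two coupled populations~\cite{amsw} this has been examined one frequency distribution at a time, and numerically~\cite{laing09,kotwal,laing22}. Here we treat general distributions in the limit of small width. Lorentzian, Gaussian and other smooth positive densities always give a stable chimera. But the stability region of the homogeneous network has a fragile part, of finite size, in which dividing the drifting oscillators into two groups with slightly different frequencies makes the chimera unstable, however small the difference.}

\section{Introduction}

Abrams et al.~\cite{amsw} used the Ott--Antonsen (OA) ansatz~\cite{oa08} to find the stability region of chimeras in two populations of identical oscillators. That stability holds only within the ansatz, since the OA manifold does not attract when the oscillators are identical~\cite{pr,em}. Laing~\cite{laing09} introduced Lorentzian frequencies, for which it does attract~\cite{oa09}, obtained three ODEs, and showed by numerical continuation that the chimera persists. His simulations with Gaussian frequencies gave a similar picture, and suggested that the choice of distribution is unimportant. Kotwal et al.~\cite{kotwal} extended the Lorentzian bifurcation diagram. Laing~\cite{laing22} later discretised the equations for a uniform distribution and reported neutral stability at small width.

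Rigorous theory for general distributions has taken a different route. For partially locked states of one population, the spectrum is governed by a determinant~\cite{ms,ow}. Dietert, Fernandez and G\'erard-Varet~\cite{dfg} and Dietert~\cite{dietert} proved that a condition on its zeros implies nonlinear stability; see~\cite{df} for a review, including extensions to several communities. Medvedev and Mizuhara~\cite{mm} used Penrose's method~\cite{penrose} for chimeras that bifurcate from incoherence when the frequencies are bimodal. To our knowledge the zeros have not been located for the chimeras of~\cite{amsw} with a general distribution. The difficulty is that small width is a singular limit, in which a band of continuous spectrum shrinks to a pole on the imaginary axis. We resolve this limit, and find a dependence on the distribution that the Lorentzian case does not reveal.

Sec.~\ref{sec:model} sets up the model and Sec.~\ref{sec:results} gives the results. The spectrum is analysed in Sec.~\ref{sec:spec} and the nonlinear dynamics in Sec.~\ref{sec:nonlin}. Sec.~\ref{sec:other} treats two further families of distributions.

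\section{Two coupled networks}\label{sec:model}

\subsection{Continuum limit}

The model of~\cite{mkb,amsw,laing09} is
\begin{equation}
\frac{d\theta_i^k}{dt}=\omega_i^k+\sum_{l=1}^2\frac{K_{kl}}{N}\sum_{j=1}^N\sin(\theta_j^l-\theta_i^k-\alpha),\qquad k=1,2,
\end{equation}
with $\omega_i^k$ drawn from a probability measure $g_k$. We scale time so that $K_{11}=K_{22}=1$ and $K_{12}=K_{21}=\nu>0$. The usual parameters are then $A=(1-\nu)/(1+\nu)$ and $\beta=\pi/2-\alpha$, and we take $0<\beta<\pi/2$.

For $N\to\infty$, population $k$ is a probability measure $f_k(t)$ in $(\theta,\omega)$ with $\omega$-marginal $g_k$. It is transported by
\[
\dot\theta=\omega-\re(H_ke^{-i\theta}),\qquad H_k(z)=e^{i\beta}(z_k+\nu z_{3-k}),\qquad z_k=\int e^{i\theta}df_k .
\]
This problem is globally well posed~\cite{lanc,df}. In a frame rotating with angular velocity $-\Delta$, the variable $Z=e^{i\theta}$ obeys
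\begin{equation}
\dot Z=i(\omega+\Delta)Z-\tfrac i2\,(H+\bar HZ^2).\label{ric}
\end{equation}
The flow of (\ref{ric}) consists of M\"obius maps~\cite{mms}. Suppose that for each $\omega$ the phases have a Poisson density with mean $Z_k(\omega)$ (a point mass if $|Z_k|=1$). Then they keep this form, $Z_k(\omega,t)$ also obeys (\ref{ric}), and $z_k=\int Z_k\,dg_k$. These are the OA states.

We will use (\ref{ric}) for complex $\omega$ with $\eta=\im\omega\ge0$. The quantity $Y=1-|Z|^2$ satisfies
\begin{equation}
\dot Y=2\eta|Z|^2+\im(\bar HZ)\,Y,\label{Y}
\end{equation}
so the closed unit disc is forward invariant. For constant $\Delta$ and $H\ne0$ it contains the fixed point
\begin{equation}
Z=\frac{H}{\omega+\Delta+W},\qquad W=\sqrt{(\omega+\Delta)^2-|H|^2}=\omega+\Delta-\bar HZ .\label{fix}
\end{equation}
The root is holomorphic for $\eta>0$, continuous for $\eta\geq0$, and asymptotic to $\omega$ at infinity. The linearisation at (\ref{fix}) is $\dot y=iWy$, and (\ref{Y}) shows that
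\begin{equation}
\im W\ge\im\omega .\label{imW}
\end{equation}
For real $\omega$, (\ref{fix}) describes stably locked oscillators if $|\omega+\Delta|<|H|$, and oscillators drifting with mean frequency $W$ if $|\omega+\Delta|>|H|$.

\subsection{Identical oscillators}

Let all $\omega=0$. A chimera is a fixed point $z^0=(e^{i\psi},r)$ with $0<r<1$, in a frame with $\Delta=\Delta_0$. Put $\rho=r^2$. Stationarity of $z_2$ is equivalent to $H_2=2r\tau$ and $\Delta_0=(1+\rho)\tau$ for some real $\tau$. Stationarity of $z_1$ means $\Delta_0=\re(H_1e^{-i\psi})$. Hence the chimeras are parametrised by $(\rho,\beta)$:
\begin{equation}
\tau=\frac{(1-\rho)\cos\beta}{1+\rho-2\rho\cos2\beta},\qquad \nu e^{i\psi}=r(2\tau e^{-i\beta}-1).\label{par}
\end{equation}
In (\ref{fix}) we have $W_1=i\Lambda$ and $W_2=w$, where
\[
\Lambda=(1-\rho+4\rho\tau\cos\beta)\sin\beta>0,\qquad w=(1-\rho)\tau>0 .
\]

By (\ref{Y}), perturbations of $|z_1|$ decay at rate $\Lambda$. For the others, let $\phi,U,V,p,q$ be the amplitudes of perturbations proportional to $e^{\lambda t}$ of $\arg z_1,z_2,\bar z_2,H_2,\bar H_2$. With $u=U-ir\phi$ and $v=V+ir\phi$,
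\begin{gather}
p=e^{i\beta}u+2ir\tau\phi,\qquad q=e^{-i\beta}v-2ir\tau\phi,\label{pq}\\
\lambda\phi=-\tfrac{\nu}{2}\big(e^{i(\beta-\psi)}u+e^{-i(\beta-\psi)}v\big),\label{phi}\\
(\lambda-iw)U=-\tfrac i2(p+\rho q),\qquad(\lambda+iw)V=\tfrac i2(q+\rho p).\label{UV}
\end{gather}
Define
\[
a=\rho e^{i\beta}-\rho\tau e^{2i\beta},\qquad b=\tfrac12(1+\rho)e^{-i\beta}-\rho\tau e^{-2i\beta}.
\]
Equations (\ref{par})--(\ref{phi}) give
\begin{equation}
\begin{aligned}
p+\rho q&=2(\bar bu+\bar av)-2r(\lambda-iw)\phi,\\
q+\rho p&=2(au+bv)-2r(\lambda+iw)\phi .
\end{aligned}\label{comb}
\end{equation}
Thus (\ref{UV}) becomes $(\lambda-iw)u=-i(\bar bu+\bar av)$ and $(\lambda+iw)v=i(au+bv)$. The eigenvalues of the OA equations are therefore $0$, $-\Lambda$ and the roots of
\[
P(\lambda)=(\lambda-iw+i\bar b)(\lambda+iw-ib)-|a|^2=\lambda^2+T\lambda+\delta .
\]
The stability region of~\cite{amsw} is $T>0$, $\delta>0$. The quantity that will decide the effect of heterogeneity is
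\begin{equation}
\boxed{\ \Gamma=\frac1{\Delta_0}\im\frac{Q}{P(iw)},\qquad Q=\big(\Delta_0-\tfrac12e^{i\beta}\big)(2w-b)+\tfrac12\rho e^{-i\beta}a\ }\label{Gamma}
\end{equation}

\subsection{Nonidentical oscillators}

To remove the rotational symmetry we let the frame respond to the state, taking
\[
\Delta=\Delta(z)=\Delta_0-\im(z_1e^{-i\psi}),
\]
with $z$ measured in that frame. This is an ODE for the angle of the frame and does not alter the dynamics. A solution $z^*$ of
\begin{equation}
z=\Psi(z):=\Big(\int Z_k\,dg_k\Big)_{k=1,2},\label{self}
\end{equation}
with $Z_k$ given by (\ref{fix}), defines a stationary OA state $f^*$. As in~\cite{laing09}, we call it a chimera if it continues $z^0$.

Putting $z=z^*+h$ adds to the right side of (\ref{ric}) the term
\begin{equation}
B_k(Z)h=-i\im(h_1e^{-i\psi})Z-\tfrac i2\big(H_k(h)+\overline{H_k(h)}Z^2\big).\label{B}
\end{equation}
The linearised dynamics is then a Volterra equation $h=L*h+\text{(initial data)}$ on $\mathbb C^2=\mathbb R^4$. Its kernel and characteristic function are
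\[
L(t)h=\Big(\int e^{iW_kt}B_k(Z_k)h\,dg_k\Big)_{k=1,2},\qquad E(\lambda)=\det\big(\Id-\hat L(\lambda)\big),
\]
where $\hat L$ is the Laplace transform. The unstable eigenvalues are the zeros of $E$ with $\re\lambda>0$.

\subsection{Stability}

Call a density \emph{smooth} if all its derivatives are integrable. We exploit smoothness through a standard formula of almost analytic extension~\cite[Sec.~3.1]{horm}. Let $F$ be bounded and continuous on the strip $0\le\im\zeta\le1$ and holomorphic inside, and let $\varphi\in W^{n+1,1}(\mathbb R)$. The $j$th derivative of $\eta\mapsto\int F(\omega+i\eta)\varphi\,d\omega$ is $(-i)^j\int F(\omega+i\eta)\varphi^{(j)}d\omega$. Taylor's formula about $\eta=1$ gives
\begin{equation}
\int F\varphi\,d\omega=\sum_{j=0}^n\frac{i^j}{j!}\int F(\omega+i)\varphi^{(j)}d\omega+\frac{i^{n+1}}{n!}\int_0^1\!\eta^n\!\int F(\omega+i\eta)\varphi^{(n+1)}d\omega\,d\eta .\label{tay}
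\end{equation}
In particular
\begin{equation}
\Big|\int F\varphi\,d\omega\Big|\le\|\varphi\|_{W^{n+1,1}}\ \sup_\zeta\,(\im\zeta)^n|F(\zeta)| .\label{bound}
\end{equation}
By (\ref{imW}), when the $g_k$ are smooth $L$ decays faster than any power of $t$, and $E$ is continuous up to $\re\lambda=0$.

Mixing can only damp perturbations that have some regularity in $\omega$. We write $f\in\mathcal R(n,M)$ if each $f_k$ has marginal $g_k$ and there is a complex measure $m_k$ on $\{|Z|\le1\}\times\{0<\im\zeta\le1\}$ with
\[
\int F(e^{i\theta},\omega)\,df_k=\int F\,dm_k,\qquad\int(\im\zeta)^{-n}d|m_k|\le M .
\]
Here $F$ is any bounded continuous function on the closed disc times the closed strip that is holomorphic inside. This class is convex and invariant under rotations. By (\ref{tay}), for large $M$ it contains any given density with marginals $g_k$ and $n+1$ integrable $\omega$-derivatives. If the $g_k$ are smooth it also contains all OA states with $Z_k$ holomorphic in the strip, including $f^*$.

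Let $d$ be the bounded Lipschitz distance, which metrises weak convergence. We call $f^*$ \emph{stable} if the following holds for all $n\geq4$, $M$ and $\varepsilon>0$. Every solution starting in $\mathcal R(n,M)$ close enough to $f^*$ stays within $\varepsilon$ of the circle of rotated copies of $f^*$ and converges weakly to a uniformly rotating copy, with $|z_k(t)|=|z_k^*|+O(t^{2-n})$. The initial state need not be an OA state. We call $f^*$ \emph{unstable} if some solution off this circle tends to it as $t\to-\infty$. For smooth $g_k$ the solution we construct stays in a fixed $\mathcal R(n,M)$, so the two conclusions exclude each other.

\section{Results}\label{sec:results}

\subsection{Varying the shape of the distribution}

Let $g_k$ be the law of $\sigma x$, where $x$ has a fixed law $G_k$, the \emph{shape}, and $\sigma>0$ is small. No symmetry or centring is assumed. A shape is \emph{regular} if it has a smooth density $G$ with $xG'$ and $x^2G''$ integrable. A real number $x_0$ is a \emph{balanced hole} of $G$ if
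\[
I:=\int\frac{dG(x)}{(x-x_0)^2}<\infty\qquad\text{and}\qquad\int\frac{dG(x)}{x-x_0}=0 .
\]
For a regular shape, $I<\infty$ just means $G(x_0)=0$.

The Lorentzian, the Gaussian and the density proportional to $1/(1+x^4)$, all considered in~\cite{laing09}, are regular and have no balanced hole. The same is true of a smooth bump that is positive inside an interval. An even shape that vanishes near $0$ has a balanced hole, and so does the density proportional to $x^2e^{-x^2}$. A distribution on finitely many points has one between each pair of neighbouring points.

\begin{theorem}\label{main}
Take a chimera of the homogeneous network with $T>0$ and $\delta>0$. Let each $G_k$ be regular or compactly supported. For all sufficiently small $\sigma$, (\ref{self}) has a unique solution $z^*$ near $z^0$, it tends to $z^0$ as $\sigma\to0$, and the following hold.
\begin{enumerate}
\item[(a)] If $\Gamma<0$ there is no unstable eigenvalue, and if both shapes are regular the chimera is stable. One bound on $\sigma$ serves for all shapes supported in $[-1,1]$.
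\item[(b)] If both shapes are regular and $G_2$ has no balanced hole, the chimera is stable, whatever the value of $\Gamma$.
\item[(c)] If $\Gamma>0$ and $G_2$ has a balanced hole, the chimera is unstable. Each such hole gives an eigenvalue $\lambda=iw+o(1)$ with
\begin{equation}
\re\lambda=\Big(\frac{1+\rho}{1-\rho}\Big)^2\frac{\Gamma}{I}\,\sigma^2+o(\sigma^2).\label{rate}
\end{equation}
\end{enumerate}
\end{theorem}

Thus for regular shapes and $\Gamma\ne0$ the classification is complete: \emph{weak heterogeneity destabilises the chimera if and only if $\Gamma>0$ and the drifting population has a balanced hole.} The shape of the locked population plays no part.

\subsection{Varying the coupling parameters}

\begin{theorem}\label{sign}
(i) Fix $0<A<2-\sqrt3$. For small $\beta$ there is a chimera with $\rho=\nu^2+O(\beta^2)$, $T>0$ and $\delta>0$, and for it
\[
\Gamma=\frac{2(3-3\rho-8\rho^2)}{3(1-\rho)^2(1+\rho)}\,\beta+O(\beta^2).
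\]
Hence, for small $\beta$, $\Gamma<0$ if $A<A_c$ and $\Gamma>0$ if $A>A_c$, where
\[
A_c=\frac{4-\sqrt{\sqrt{105}-3}}{4+\sqrt{\sqrt{105}-3}}\approx0.1955 .
\]
(ii) At every point of the Hopf curve $T=0$, $\delta>0$,
\[
\Gamma=\frac{(2-\rho)(1+3\rho)}{(1-\rho^2)(2+3\rho)}\,\sin\beta>0 .
\]
\end{theorem}

\begin{proof}
Put $X=\tau\cos\beta$. Then (\ref{par}) reads $(1+3\rho)\tau^2=X(1-\rho+4\rho X)$. We have $P(iw)=\delta-w^2+iTw$, and expanding the definitions gives
\begin{align*}
T&=(4\rho X-1-\rho)\sin\beta,\\
\delta-w^2&=(1-\rho)\big[2\rho(2X^2-\tau^2)-(1+2\rho)X+\tfrac14(1+3\rho)\big],\\
\im Q&=\tau\sin\beta\,\big[\tfrac12(5\rho-1)-2\rho(1+\rho)X\big].
\end{align*}

(i) As $\beta\to0$, both $\tau$ and $X$ are $1+O(\beta^2)$. So $\nu=r+O(\beta^2)$, and the implicit function theorem gives the branch. With errors $O(\beta^2)$,
\begin{gather*}
T=(3\rho-1)\beta,\qquad P(iw)=-\tfrac34(1-\rho)^2+i\beta(1-\rho)(3\rho-1),\\
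\delta=\tfrac14(1-\rho)^2,\qquad Q=\tfrac34(1-\rho)(1+2\rho)+\tfrac i2\beta(\rho-1-4\rho^2).
\end{gather*}
The condition $\nu^2>1/3$ is $A<2-\sqrt3$. Also $\im\big(Q\,\overline{P(iw)}\big)=\frac38(1-\rho)^2(3-3\rho-8\rho^2)\beta+O(\beta^2)$, which gives $\Gamma$. Its leading term changes sign at $\rho=(\sqrt{105}-3)/16$.

(ii) If $T=0$ then $X=(1+\rho)/(4\rho)$ and $\tau^2=2X/(1+3\rho)$. Therefore
\[
P(iw)=-\frac{(1-\rho)^2(2+3\rho)}{2(1+3\rho)},\qquad\im Q=-\tfrac12(1-\rho)(2-\rho)\,\tau\sin\beta ,
\]
and the formula follows from (\ref{Gamma}).
\end{proof}

\subsection{Discussion}

With a balanced hole, the stability boundary does not tend to that of~\cite{amsw} as $\sigma\to0$. A band along the entire Hopf curve is lost. At small $\beta$ the largest stable value of $A$ falls from $2-\sqrt3\approx0.268$ to about $0.195$. On the other hand, part (b) of Theorem~\ref{main} proves, at small width, the robustness that was seen numerically in~\cite{laing09}.

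The mechanism is as follows. Oscillators on the two sides of a balanced hole can be perturbed so that their contributions to the mean field cancel at leading order. Such a perturbation is neutral to that order, and $\Gamma$ measures the feedback that remains. This resembles the two-stream instability of plasmas~\cite{penrose}, except that here the feedback can have either sign.

There is also a consequence for computation. A quadrature rule with positive weights, as used in~\cite{laing22}, replaces a density by finitely many points and so creates balanced holes. When $\Gamma>0$ and $\sigma$ is small, the discretised equations therefore have weakly unstable eigenvalues even if the chimera being approximated is stable.

\section{The spectrum}\label{sec:spec}

Throughout, $T>0$ and $\delta>0$, and $c$ denotes positive constants. A \emph{cutoff} is a smooth compactly supported function with values in $[0,1]$ that equals $1$ near $0$.

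\subsection{Identical oscillators}

Let $L^0$ be $L$ with the first term of (\ref{B}) omitted, and put $S(t)=(\int e^{iW_kt}iZ_k\,dg_k)_k\in\mathbb R^4$. Then $L(t)h=L^0(t)h-\im(h_1e^{-i\psi})S(t)$. At a fixed point $\frac12(H-\bar HZ^2)=WZ$, so $L^0(t)(iz^*)=-S'(t)$. Since $S(0)=iz^*$, it follows that $(\Id-\hat L^0)(iz^*)=\lambda\hat S$. The formula for a rank-one change of a determinant now gives
\begin{equation}
E(\lambda)=(1+c_*/\lambda)\det(\Id-\hat L^0(\lambda)),\qquad c_*=\re(z_1^*e^{-i\psi}).\label{gauge}
\end{equation}
For identical oscillators, $\det(\Id-\hat L^0)$ is the characteristic polynomial $\lambda(\lambda+\Lambda)P(\lambda)$ of the OA equations divided by the one for frozen fields, $(\lambda+\Lambda)^2(\lambda^2+w^2)$. So in that case $E$ equals
\begin{equation}
E_0(\lambda)=\frac{(\lambda+1)P(\lambda)}{(\lambda+\Lambda)(\lambda^2+w^2)} .\label{E0}
\end{equation}

\subsection{Reduction to a scalar equation}

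Call a family of pairs $(g_1,g_2)$ \emph{narrowing} if, for every cutoff $\chi$, the measures $(1-\chi)g_k$ eventually have densities that tend to $0$ in $W^{2,1}$. This holds if the supports shrink to $\{0\}$. It also holds for scaled regular shapes, because for $j\le2$
\[
\int_{|\omega|>\varepsilon}|g_k^{(j)}|\,d\omega\le\varepsilon^{-j}\int_{|x|>\varepsilon/\sigma}|x^jG_k^{(j)}|\,dx\to0 .
\]
Fix a cutoff $\chi$ supported in a small interval on which, for all $z$ near $z^0$, population 1 is strictly locked and population 2 strictly drifts. There $W_2$ is real and positive, and $W_2'>0$. Define
\[
C(\lambda)=\int\frac{\chi(\omega)\,dg_2(\omega)}{\lambda-iW_2(\omega)},\qquad\mathcal U=\{\re\lambda\ge0,\ |\lambda-iw|\le\varepsilon_0\}.
\]

\begin{lemma}\label{red}
Along a narrowing family, (\ref{self}) eventually has a unique solution $z^*$ near $z^0$, and $z^*\to z^0$. For each small $\varepsilon_0>0$, the zeros of $E$ with $\re\lambda>0$ are eventually the solutions in $\mathcal U$, with $\re\lambda>0$, of
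\begin{equation}
C(\lambda)=\gamma(\lambda),\label{scalar}
\end{equation}
together with their conjugates. For smooth $g_k$ this extends to $\re\lambda=0$. The function $\gamma$ is holomorphic inside $\mathcal U$ and converges uniformly on $\mathcal U$ to a function $\gamma_0$, holomorphic near $iw$, with
\[
\re\gamma_0(iw)=\Gamma .
\]
\end{lemma}

\begin{proof}
\emph{Existence.} Split each $g_k$ with $\chi$. On the support of $\chi$, $Z_k$ is smooth in $(\omega,z)$. For $\im\omega>0$ its $z$-derivative is $iB_k(Z_k)/W_k$, which is $O(1/\im\omega)$ by (\ref{imW}). By (\ref{tay}) and (\ref{bound}) with $n=1$, the tails contribute $o(1)$ to $\Psi$ in $C^1$. So $\Psi$ converges in $C^1$ near $z^0$ to the map $\Psi_0$ for identical oscillators. Since $\det(\Id-D\Psi_0(z^0))=E_0(0)\ne0$, the contraction principle gives $z^*$.

\emph{Away from $\pm iw$.} In the coordinates $(h_1,\bar h_1,h_2,\bar h_2)$, the entries of $\hat L$ and $\hat L^0$ are fixed linear combinations of
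\[
J_{kj}(\lambda)=\int\frac{Z_k^j\,dg_k}{\lambda-iW_k},\qquad j=0,1,2,
\]
and of $\overline{J_{kj}(\bar\lambda)}$. For $\re\lambda\geq0$ the integrands are bounded by $1/\im\omega$ in the strip. Hence, for any fixed cutoff, the tails tend to $0$ uniformly in $\lambda$. Outside $\mathcal U$ and its conjugate, a narrow enough cutoff keeps the remaining denominators away from $0$. So $E\to E_0$ uniformly on that part of the right half plane, where $E_0$ is bounded away from $0$.

\emph{Near $iw$.} By (\ref{gauge}) we may use $L^0$. The only singular integrals are $J_{20}$ and $J_{22}$, and they occur only in the row for $h_2$. On the support of $\chi$ we have $Z_2^2=R(W_2)$, where
\[
R(W)=\frac{H_2}{\bar H_2}\,\frac{\sqrt{W^2+|H_2|^2}-W}{\sqrt{W^2+|H_2|^2}+W}
\]
is holomorphic for $\re W>0$. At $z^0$, $R(w)=\rho$ and $R'(w)=-2\rho/\Delta_0$. Apart from the tails, $J_{20}=C$ and
\[
J_{22}=R(-i\lambda)\,C(\lambda)+\int\frac{R(W_2)-R(-i\lambda)}{\lambda-iW_2}\,\chi\,dg_2 .
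\]
The last integral converges uniformly on $\mathcal U$ to a holomorphic function whose value at $iw$ is $iR'(w)$.

A determinant is linear in each row, so $\det(\Id-\hat L^0)=\mathcal A+\mathcal BC$. Here $\mathcal A$ and $\mathcal B$ converge uniformly on $\mathcal U$ to functions $\mathcal A_0$ and $\mathcal B_0$ that are holomorphic near $iw$. For identical oscillators $C=1/(\lambda-iw)$, and comparing residues with (\ref{gauge}) and (\ref{E0}) gives
\[
\mathcal B_0(iw)=\frac{P(iw)}{2(\Lambda+iw)}\ne0 .
\]
For small $\varepsilon_0$ this proves (\ref{scalar}), with $\gamma=-\mathcal A/\mathcal B$.

\emph{The value of $\gamma_0(iw)$.} This is the unique number $C$ for which the limiting linear system at $\lambda=iw$ is singular. With $\phi$ as in Sec.~\ref{sec:model}, the two rows for population 1 are satisfied when (\ref{phi}) holds. The row for $\bar h_2$ is the second equation of (\ref{UV}), and the row for $h_2$ is
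\begin{equation}
U=-\tfrac i2(p+\rho q)\,C-\rho q/\Delta_0 .\label{row}
\end{equation}
By (\ref{comb}), the first three rows are solved by $u=2w-b$, $v=a$ and $\phi$ from (\ref{phi}), and then
\[
p+\rho q=2\bar b(2w-b)+2|a|^2=-2P(iw)\ne0 .
\]
By (\ref{pq}) we also have $p+\rho q=e^{i\beta}u+\rho e^{-i\beta}v+2irw\phi$. Therefore
\[
\Delta_0U+\rho q=\Delta_0u+\rho e^{-i\beta}v+irw\phi=Q-P(iw).
\]
Solving (\ref{row}) for $C$ gives $\gamma_0(iw)=(i/\Delta_0)\big(1-Q/P(iw)\big)$, whose real part is $\Gamma$.
\end{proof}

It remains to solve (\ref{scalar}) in the three cases of Theorem~\ref{main}. The nonlinear statements then follow from Proposition~\ref{nl} below.

\subsection{Case (a)}

Since $W_2$ is real on the support of $\chi$, we have $\re C\ge0$ on $\mathcal U$. If $\Gamma<0$ and $\varepsilon_0$ is small, then eventually $\re\gamma<0$ on $\mathcal U$, so (\ref{scalar}) has no solution. This argument applies to every narrowing sequence, which gives the uniformity over shapes supported in $[-1,1]$.

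\subsection{Case (b)}

For $\re s\ge0$ put
\[
\mathcal C_\varphi(s)=\int\frac{\varphi(x)\,dx}{s-ix},\qquad\|\varphi\|_*=\sum_{j=0}^2\int(1+|x|)^j|\varphi^{(j)}|\,dx ,
\]
with boundary values on $\re s=0$. We claim that
\begin{equation}
(1+|s|)\,|\mathcal C_\varphi(s)|\le c\|\varphi\|_* .\label{cauchy}
\end{equation}
For $|s|\le1$ this is (\ref{bound}). For $|s|>1$, split $\varphi$ with $\chi_0(x/|s|)$, where $\chi_0$ is a cutoff supported in $[-\frac12,\frac12]$. The inner part contributes at most $2\|\varphi\|_{L^1}/|s|$. For the outer part $\varphi_o$, substitute $x=|s|x'$ and apply (\ref{bound}). This gives at most $|s|^{-1}\sum_{j\le2}|s|^j\|\varphi_o^{(j)}\|_{L^1}\le c\|\varphi\|_*/|s|$, which proves the claim. Compactly supported smooth functions are dense for $\|\cdot\|_*$, so we also have $s\,\mathcal C_\varphi(s)\to\int\varphi$ as $|s|\to\infty$.

Now $\re\mathcal C_{G_2}>0$ for $\re s>0$, and
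\[
\mathcal C_{G_2}(ix_0)=\pi G_2(x_0)+i\,\mathrm{PV}\!\!\int\frac{G_2(x)}{x-x_0}\,dx .
\]
So the zeros of $\mathcal C_{G_2}$ are exactly the balanced holes. If there are none, $|\mathcal C_{G_2}(s)|\ge c/(1+|s|)$ on the closed half plane.

Let $w_1=W_2'(0)$, and let $\varphi_\sigma$ be the density of the image of $\chi(\sigma x)\,dG_2(x)$ under $x\mapsto(W_2(\sigma x)-W_2(0))/(\sigma w_1)$. Then
\[
C(\lambda)=\frac1{\sigma w_1}\,\mathcal C_{\varphi_\sigma}\Big(\frac{\lambda-iW_2(0)}{\sigma w_1}\Big).
\]
The change of variable and its inverse have $j$th derivatives $O(\sigma^{j-1})$, and $\sigma\le c/(1+|x|)$ on the support. Hence the linear maps $G_2\mapsto\varphi_\sigma$ are uniformly bounded for $\|\cdot\|_*$. They tend to the identity on compactly supported smooth functions, so $\|\varphi_\sigma-G_2\|_*\to0$. By (\ref{cauchy}), for small $\sigma$,
\begin{equation}
|C(\lambda)|\ge\frac{c}{\sigma w_1+|\lambda-iW_2(0)|},\label{lower}
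\end{equation}
with $c$ independent of $\varepsilon_0$. Choosing first $\varepsilon_0$ and then $\sigma$ small makes $|C|>|\gamma|$ on $\mathcal U$, so (\ref{scalar}) has no solution.

\subsection{Case (c)}

Let $x_0$ be a balanced hole. Now put $w_1=W_2'(\sigma x_0)$, which tends to $\Delta_0/w=(1+\rho)/(1-\rho)$. We look for
\[
\lambda=iW_2(\sigma x_0)+\sigma^2w_1^2s,\qquad\re s>0 .
\]
With $\mu(x)=W_2(\sigma x)-W_2(\sigma x_0)$, we have the identity
\begin{equation}
C(\lambda)=i\int\frac{\chi(\sigma x)}{\mu}\,dG_2+s\int\frac{\sigma^2w_1^2\,\chi(\sigma x)}{\mu\,(\mu+i\sigma^2w_1^2s)}\,dG_2 .\label{split}
\end{equation}

The first integral is real. On the support of $\chi(\sigma x)$, the difference $1/\mu-1/(\sigma w_1(x-x_0))$ is uniformly bounded and tends pointwise to a real constant $k_0$. Because the hole is balanced,
\[
\int\frac{\chi(\sigma x)\,dG_2}{\sigma(x-x_0)}=-\int\frac{(1-\chi(\sigma x))\,dG_2}{\sigma(x-x_0)}\to0 ;
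\]
in the second form the denominator is bounded away from $0$ and the mass vanishes. So the first integral in (\ref{split}) tends to $k_0$.

In the second integral, $|\mu|\ge c\sigma|x-x_0|$ and $|\mu+i\sigma^2w_1^2s|\ge|\mu|\re s/|s|$. By dominated convergence it tends to $I$, locally uniformly in $\re s>0$.

Thus $C-\gamma\to ik_0+Is-\gamma_0(iw)$ locally uniformly. The limit has a simple zero with $\re s=\Gamma/I>0$. Hurwitz's theorem gives a solution of (\ref{scalar}) that satisfies (\ref{rate}).

\section{Nonlinear dynamics}\label{sec:nonlin}

The next result is the two-population counterpart of the criterion of~\cite{dfg,dietert}, and its Volterra strategy comes from those papers. We give a proof by characteristics, using contraction at complex frequencies in the spirit of~\cite{oa09}.

We need the weighted Paley--Wiener theorem~\cite[Ch.~2, Sec.~4]{gls}. Suppose $(1+t)^jL(t)$ is integrable for some $j\geq0$ and $\det(\Id-\hat L)\ne0$ on $\re\lambda\ge0$. Then $h=L*h+F$ is solved by $h=F+\tilde L*F$, where $(1+t)^j\tilde L(t)$ is integrable.

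\begin{proposition}\label{nl}
Let $f^*$ be a state given by Lemma~\ref{red}. (i) If the $g_k$ are smooth and $E$ has no zero with $\re\lambda\ge0$, then $f^*$ is stable. (ii) If $E$ has a zero with $\re\lambda>0$, then $f^*$ is unstable.
\end{proposition}

\begin{proof}
We drop the index $k$, and mark the stationary values of $Z$ and $H$ with a star.

(i) Take a solution with $f(0)\in\mathcal R(n,M)$. Let $\mathcal M_t^\zeta$ be the flow of (\ref{ric}) with $\omega=\zeta$, driven by the fields $H(t)$ and $\Delta(t)$ of this solution. Let $\eta=\im\zeta\in(0,1]$.

\emph{Contraction.} Since $|H|\le1+\nu$, (\ref{Y}) gives $\dot Y\ge2\eta-(3+\nu)Y$. So $Y\ge c\eta$ for $t\ge1$, and for all $t\ge0$ if the orbit starts at $Z^*(\zeta)$. Equation (\ref{Y}) also gives $\im(\bar HZ)\le(\log Y)^{\textstyle\cdot}$. For two orbits in the disc,
\[
\tfrac{d}{dt}\log|Z-\tilde Z|=-\eta+\tfrac12\im\big(\bar H(Z+\tilde Z)\big)\le-\eta+\tfrac12\tfrac d{dt}\log(Y\tilde Y).
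\]
Integrating from $t=1$ yields
\begin{equation}
|\mathcal M_t^\zeta(Z)-\mathcal M_t^\zeta(\tilde Z)|\le c\,\eta^{-1}e^{-\eta t}.\label{contr}
\end{equation}

\emph{Initial data.} Put $y(t,\zeta)=\mathcal M_t^\zeta(Z^*(\zeta))-Z^*(\zeta)$. Then
\[
h=\Phi+\int y\,dg,\qquad\Phi(t)=\int\big[\mathcal M_t^\omega(e^{i\theta})-\mathcal M_t^\omega(Z^*(\omega))\big]\,df(0).
\]
By (\ref{contr}) and the definition of $\mathcal R(n,M)$, $|\Phi|\le cM(1+t)^{1-n}$. By the mean value property, the integral defining $\Phi$ vanishes if $f(0)$ is replaced by $f^*$ while the fields are kept. The two measures have the same marginal, and $\mathcal M_t^\omega(e^{i\theta})$ has Lipschitz constant at most $ce^{ct}$ in $(\theta,\omega)$. Hence also $|\Phi|\le ce^{ct}d(f(0),f^*)$. Together these bounds give
\[
|\Phi(t)|\le\varepsilon'(1+t)^{2-n},\qquad\text{where }\varepsilon'\to0\text{ as }d(f(0),f^*)\to0 .
\]

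\emph{Bootstrap.} Suppose $|h(t)|\le\varepsilon(1+t)^{2-n}$ on $[0,t_1]$, with $\varepsilon\le1$, so that $\int_0^{t_1}|h|\le1$. We have $y(0)=0$ and
\[
\dot y=\big(iW-\tfrac i2\bar H^*y\big)y+B(Z^*+y)h .
\]
The real part of the coefficient of $y$ is
\[
-\eta+\tfrac12\im(\bar H^*Z^*)+\tfrac12\im\big(\bar H^*(Z^*+y)\big)\le-\eta+\tfrac12\tfrac d{dt}\log Y+c|h| ,
\]
where $Y=1-|Z^*+y|^2\geq c\eta$. Therefore
\begin{equation}
|y(t)|\le c\,\eta^{-1/2}\int_0^te^{-\eta(t-t')}|h(t')|\,dt'\le c\,\varepsilon\,\eta^{-n}(1+t)^{2-n}.\label{yb}
\end{equation}
Here we used the fact that convolution with $e^{-\eta t}$ preserves the rate $(1+t)^{2-n}$ at the cost of a factor $c\eta^{2-n}$. Now write
\begin{equation}
\dot y=iWy+B(Z^*)h+\mathcal N,\qquad\mathcal N=-\tfrac i2\bar H^*y^2+\big(B(Z^*+y)-B(Z^*)\big)h .\label{yeq}
\end{equation}
Duhamel's formula gives
\[
h=L*h+\Phi+\int\!\!\int_0^te^{iW(t-t')}\mathcal N\,dt'\,dg .
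\]
Since $|\mathcal N|\le c|y|(|y|+|h|)$, (\ref{imW}) and (\ref{yb}) bound the inner integral by $c\varepsilon^2\eta^{-3n}(1+t)^{2-n}$. It is holomorphic in $\zeta$ and $g$ is smooth, so (\ref{bound}) absorbs the power of $\eta$. The Paley--Wiener theorem then gives
\[
|h(t)|\le c(\varepsilon'+\varepsilon^2)(1+t)^{2-n}\quad\text{on }[0,t_1],
\]
with $c$ independent of $t_1$. If $\varepsilon$ and then $\varepsilon'$ are small, this improves the assumed bound by a factor of two. By continuity the bound holds for all $t$.

\emph{Convergence.} For $l\geq1$ and real $\xi$, the function $Z^le^{i\xi\zeta}$ is bounded on the disc times the strip. The estimates for $\Phi$ and $y$ therefore show that the integrals of $e^{il\theta+i\xi\omega}$ against $f(t)$ and $f^*$ differ by at most $c_{l,\xi}\,\varepsilon(1+t)^{2-n}$. The case $l<0$ follows by conjugation, and for $l=0$ the integrals agree. By L\'evy's continuity theorem $f(t)\to f^*$, and $\sup_td(f(t),f^*)\to0$ as $\varepsilon\to0$. Finally $\Delta(t)-\Delta(z^*)$ is integrable, so the frame is asymptotic to a uniformly rotating one.

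(ii) Since $E\to1$ at infinity in each half plane $\re\lambda\ge c$, there is a zero with largest real part $\kappa>0$. It gives a nonzero solution $(y^1,h^1)=O(e^{\kappa t})$, for $t\le0$, of (\ref{yeq}) with $\mathcal N=0$ and $h=\int y\,dg$.

Consider pairs $(y,h)$, continuous for $t\le0$ and $\zeta$ in the strip, with $y$ holomorphic in $\zeta$, and with finite norm $\sup e^{-3\kappa t/2}(|y|+|h|)$. Apply the Paley--Wiener theorem to $e^{-3\kappa t/2}L(t)$. It shows that (\ref{yeq}), with $\mathcal N$ regarded as given and $h=\int y\,dg$, has a bounded solution operator $\mathcal S$ on this space. As $\mathcal N$ is at least quadratic, for small $\varepsilon$ the contraction principle solves
\[
(y,h)=\varepsilon(y^1,h^1)+\mathcal S\mathcal N(y,h),
\]
with last term $O(\varepsilon^2e^{3\kappa t/2})$.

For $\eta>0$ the orbit $Z^*+y$ lies in the open disc as $t\to-\infty$, so it stays in the disc. By continuity $|Z^*+y|\le1$ for real $\omega$ too. We thus have a nonconstant OA solution that tends to $f^*$ as $t\to-\infty$. If it were a rotated copy of $f^*$, its angle in our frame would satisfy $\dot\vartheta=-c_*\vartheta+O(\vartheta^2)$ with $c_*>0$. No nonzero solution of this equation tends to $0$ backwards in time.
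\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Other distributions}\label{sec:other}

\subsection{Two Lorentzians}

The density need not vanish exactly for the instability to occur. We find the threshold for a family for which the OA equations reduce to finitely many ODEs.

\begin{theorem}\label{two}
Let $T>0$ and $\delta>0$. In both populations let the density be the average of two Lorentzians with centres $\pm\sigma$ and half-width $D=D_0\sigma^2$, where $D_0>0$ is fixed. For small $\sigma$ the chimera is unstable if $D_0<\Gamma(1+\rho)/(1-\rho)$, and stable if $D_0>\Gamma(1+\rho)/(1-\rho)$.
\end{theorem}

\begin{proof}
The family is smooth and narrowing, so only $\mathcal U$ needs attention. By contour integration, each integral against $g_k$ is an average over the two points $\pm\sigma+iD$. Repeat the reduction near $iw$ in Lemma~\ref{red} with this two-point measure and no tails. Now $\gamma$ is holomorphic, and converges to $\gamma_0$, on the full disc $|\lambda-iw|\le\varepsilon_0$.

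Put $W_\pm=W_2(\pm\sigma+iD)$, $\mu=\frac12(W_+-W_-)$ and $s=\lambda-\frac i2(W_++W_-)$. Then $C=s/(s^2+\mu^2)$, with poles in the left half plane, and (\ref{scalar}) becomes
\[
s=\gamma\,(s^2+\mu^2).
\]
For small $\varepsilon_0$, Rouch\'e's theorem gives exactly one root in the disc, and it satisfies $s=\gamma_0(iw)\mu^2+o(\sigma^2)$. With $w_1=(1+\rho)/(1-\rho)$ we have $\mu\sim w_1\sigma$ and $\im W_\pm\sim w_1D$. Hence
\[
\re\lambda=w_1(w_1\Gamma-D_0)\,\sigma^2+o(\sigma^2),
\]
and Proposition~\ref{nl} applies.
\end{proof}

\subsection{The uniform distribution}

The uniform shape of~\cite{laing22} is not regular, but it gives no unstable eigenvalue for small $\sigma$, whatever the sign of $\Gamma$. To see this, note that the density $\varphi_\sigma$ of case (b) is now supported on an interval $J$, and bounded below there, with $J$ converging to the support of $G_2$. Write $s=\eta+iy$ with $\eta>0$.

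If $\operatorname{dist}(y,J)\le\eta$, the points of $J$ within $2\eta$ of $y$ give $\re\mathcal C_{\varphi_\sigma}(s)\ge c/(1+\eta)$. Otherwise $x-y$ has one sign on $J$ and exceeds $\eta$ in modulus, so
\[
|\im\mathcal C_{\varphi_\sigma}(s)|\ge\int\frac{\varphi_\sigma\,dx}{2|x-y|}\ge\frac c{1+|s|}.
\]
Thus (\ref{lower}) holds, and (\ref{scalar}) has no solution with $\re\lambda>0$.

\section{Summary}

We have determined when the stable chimeras of two coupled populations survive weak heterogeneity of their natural frequencies. Earlier studies followed particular distributions numerically~\cite{laing09,kotwal,laing22}. Our results cover all regular shapes and concern the full nonlinear continuum equations. The answer depends on the sign of the function $\Gamma$ in (\ref{Gamma}), and on whether the drifting population has a balanced hole. In particular, there is an open set of parameters for which the chimera is stable with Lorentzian or Gaussian disorder, yet unstable with arbitrarily weak disorder of another shape.

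Several questions remain. We have not decided the case of a balanced hole with $\Gamma=0$; since $\Gamma$ is real analytic and not identically zero, this is a parameter set of measure zero. For distributions that are not smooth, our statements on the stable side are only spectral. We do not treat large widths, finite $N$ or oscillators on a ring, and we have not identified the state that replaces the chimera once it is unstable.

\begin{thebibliography}{99}
\bibitem{kb} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. {\bf 5}, 380 (2002).
\bibitem{as} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. {\bf 93}, 174102 (2004).
\bibitem{amsw} D. M. Abrams, R. Mirollo, S. H. Strogatz and D. A. Wiley, Phys. Rev. Lett. {\bf 101}, 084103 (2008).
\bibitem{laing09} C. R. Laing, Chimera states in heterogeneous networks, Chaos {\bf 19}, 013113 (2009); arXiv:0809.4048.
\bibitem{kotwal} T. Kotwal, X. Jiang and D. M. Abrams, Connecting the Kuramoto model and the chimera state, Phys. Rev. Lett. {\bf 119}, 264101 (2017).
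\bibitem{laing22} C. R. Laing, Chimeras with uniformly distributed heterogeneity: two coupled populations, arXiv:2201.12491 (2022).
\bibitem{oa08} E. Ott and T. M. Antonsen, Chaos {\bf 18}, 037113 (2008).
\bibitem{pr} A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. {\bf 101}, 264103 (2008).
\bibitem{em} J. R. Engelbrecht and R. Mirollo, Is the Ott--Antonsen manifold attracting?, arXiv:2002.07827 (2020).
\bibitem{oa09} E. Ott and T. M. Antonsen, Chaos {\bf 19}, 023117 (2009).
\bibitem{ms} R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. {\bf 17}, 309 (2007).
\bibitem{ow} O. E. Omel'chenko and M. Wolfrum, Physica D {\bf 263}, 74 (2013).
\bibitem{dfg} H. Dietert, B. Fernandez and D. G\'erard-Varet, Landau damping to partially locked states in the Kuramoto model, Comm. Pure Appl. Math. {\bf 71}, 953 (2018).
\bibitem{dietert} H. Dietert, Stability of partially locked states in the Kuramoto model through Landau damping with Sobolev regularity, arXiv:1707.03475 (2017).
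\bibitem{df} H. Dietert and B. Fernandez, The mathematics of asymptotic stability in the Kuramoto model, arXiv:1801.01309 (2018).
\bibitem{mm} G. S. Medvedev and M. S. Mizuhara, Chimeras unfolded, arXiv:2105.07541 (2021).
\bibitem{penrose} O. Penrose, Phys. Fluids {\bf 3}, 258 (1960).
\bibitem{mkb} E. Montbri\'o, J. Kurths and B. Blasius, Phys. Rev. E {\bf 70}, 056125 (2004).
\bibitem{lanc} C. Lancellotti, Transport Theory Statist. Phys. {\bf 34}, 523 (2005).
\bibitem{mms} S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos {\bf 19}, 043104 (2009).
\bibitem{horm} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983).
\bibitem{gls} G. Gripenberg, S.-O. Londen and O. Staffans, {\it Volterra Integral and Functional Equations} (Cambridge University Press, 1990).
\end{thebibliography}

\end{document}
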